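\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Colouring abelian Cayley tables by translating one broken diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goddyn, Halasz and Mahmoodian proved that the Cayley table of an abelian group
of order $n$ has chromatic number $n+2$ if the Sylow $2$-subgroup is nontrivial
and cyclic, and $n$ otherwise. We give a short, self-contained proof. We tile
the table with $n$ translates of one broken diagonal and remove one cell from
each. The conflicts among the removed cells form two matchings, so two more
colours suffice. The same colouring works for every finite group with a cyclic
Sylow $2$-subgroup and a centre of even order.
\end{abstract}

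\section{Introduction}

The Cayley table of a finite group $G$ has the \emph{symbol} $xy$ in row $x$
and column $y$. A \emph{partial transversal} is a set of cells no two of which
share a row, a column or a symbol. It is a \emph{transversal} if it has $|G|$
cells. The \emph{chromatic number} $\chi(G)$ is the least number of partial
transversals that cover the table.

\begin{theorem}[Goddyn, Halasz and Mahmoodian \cite{GHM}]\label{main}
Let $G$ be an abelian group of order $n$. Then $\chi(G)=n+2$ if the Sylow
$2$-subgroup of $G$ is nontrivial and cyclic, and $\chi(G)=n$ otherwise.
\end{theorem}

\paragraph{Previous work.}
The substance of Theorem~\ref{main} is the bound $\chi(G)\le n+2$; the rest
follows from a theorem of Paige \cite{Paige}. This bound was conjectured for all
Latin squares by Cavenagh and Kuhl \cite{CK} and by Besharati, Goddyn,
Mahmoodian and Mortezaeefar \cite{BGMM}. For cyclic groups it was proved in
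\cite{CK} when $n\not\equiv6\pmod{12}$, and in \cite{BGMM} for all $n$.
Naghdabadi \cite{Nagh} later gave a simple proof, for cyclic groups only.
Shokri and Akbari \cite{SA} recently proved the bound for dihedral groups.

For general abelian groups, the only proof we know is that of \cite{GHM}. It
splits the conflict graph of the table into $n/2$ subgraphs and identifies each
as a M\"obius ladder, which becomes bipartite when a near-antipodal pair of
vertices is deleted. These pairs are assembled into two explicit colour classes,
whose definition depends on $n$ modulo $3$. Checking the two classes takes case
analyses on $n$ modulo $3$ and on the order of the Sylow $2$-subgroup.

\paragraph{What is new.}
Our proof of the bound (Section~\ref{upper}) makes two changes.
\begin{itemize}
\item The first $n$ colours come from translates of a single set of cells. This
replaces the M\"obius ladders and the near-antipodal pairs.
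\item The last two colours are never constructed. We only check that the
leftover cells meet each row once, and each column and symbol at most twice. One
choice of leftover cells does this for every even $n$, so both case analyses
disappear.
\end{itemize}
We keep two earlier ideas. The labelling of $G$ and its basic property, which we
reprove in a few lines, come from \cite{GHM}. Exceptional cells are placed along
lines of slope $3$ in \cite{BGMM,GHM}. A condition of the type ``at most two per
line'' also appears, for a different construction, in \cite{SA}.

Section~\ref{rest} proves the classical part of Theorem~\ref{main}, so the whole
proof quotes only the structure theorem for finite abelian groups.
Section~\ref{extra} is a supplement that is not needed for Theorem~\ref{main}.
It extends the theorem to a class containing all nilpotent and dicyclic groups,
which appears to be new, and shortens the proof of the second result of
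\cite{GHM}, the general bound $\chi(G)\le 3n/2$.

\section{The colouring with $n+2$ colours}\label{upper}

Let $G=\Z_t\times\Z_{m_1}\times\dots\times\Z_{m_r}$, where $t\ge2$ is a power of
$2$ and the $m_k$ are odd. Put $M_k=m_1\cdots m_k$, with $M_0=1$, and write
$n=tM_r=2q$. For an integer $i$ let
\[
 g(i)=\bigl(i,\ \lfloor i/M_0\rfloor,\ \lfloor i/M_1\rfloor,\ \dots,\
 \lfloor i/M_{r-1}\rfloor\bigr)\in G .
\]
This depends only on $i$ modulo $n$.

\begin{lemma}
Let $\lambda\in\{0,1,3\}$. If $g(i+a)+g(j+\lambda a)=g(i)+g(j)$, then
$n\mid(\lambda+1)a$.
\end{lemma}

\begin{proof}
The $\Z_t$-coordinate gives $t\mid(\lambda+1)a$. If $M_{k-1}\mid a$, the
$\Z_{m_k}$-coordinate gives $m_k\mid(\lambda+1)a/M_{k-1}$, and so $M_k\mid a$,
because $\lambda+1$ is a power of $2$. By induction $M_r\mid a$. Since $t$ and
$M_r$ are coprime, the result follows.
\end{proof}

The case $\lambda=0$ shows that $g\colon\Z_n\to G$ is a bijection. So we may
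index rows and columns by $\Z_n$, with the symbol $g(i)+g(j)$ in cell $(i,j)$.
Through its first coordinate, \emph{the symbol in $(i,j)$ determines the parity
of $i+j$.}

For $0\le c<n$ let $N_c=A_c\cup B_c$, where
\[
 A_c=\{(c-a,\ 3c-a):0\le a<q\},\qquad
 B_c=\{(c+a,\ 3c+1+a):0\le a<q\}.
\]
Thus $N_c$ is the translate of the broken diagonal $N_0$ by $(c,3c)$; see
Figure~\ref{fig}.

\paragraph{Step 1: the sets $N_c$ partition the table.}
For $0\le c<q$, the sets $A_c$ and $A_{c+q}$ are the two halves of the diagonal
$j-i=2c$, and $B_c$ and $B_{c+q}$ are the two halves of the diagonal $j-i=2c+1$.

\paragraph{Step 2: the only conflict in $N_c$ is in row $c$.}
The columns of $N_c$ are $3c-q+1,\dots,3c+q$, each used once. Its rows are
$c-q+1,\dots,c+q-1$, each used once except for row $c$, which contains $(c,3c)$
and $(c,3c+1)$. By parity, $A_c$ and $B_c$ have no common symbol. Two cells of
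$A_c$, or of $B_c$, differ by $(a,a)$ with $0<|a|<n/2$, so their symbols differ
by the Lemma with $\lambda=1$.

Hence $N_c\setminus\{p_c\}$ is a partial transversal, where
\[
 p_c=(c,f(c)),\qquad
 f(c)=\begin{cases}3c&\text{if }0\le c<q,\\ 3c+1&\text{if }q\le c<n.\end{cases}
\]

\paragraph{Step 3: two colours suffice for $p_0,\dots,p_{n-1}$.}
These cells lie in distinct rows.

\emph{No three share a symbol.} If $p_c$ and $p_{c'}$ share a symbol, then by
parity $c$ and $c'$ lie in the same half of $\{0,\dots,n-1\}$. The Lemma with
$\lambda=3$ then gives $n\mid4(c-c')$. But $n/2$ consecutive integers cannot
include three that are pairwise at least $n/4$ apart.

\emph{No three share a column.} The integers $f(c)$ are distinct and lie in
$[0,3n)$. Modulo $3$, those below $3n/2$ are $0$ and the others are $1$. Three
cells in column $j$, where $0\le j<n$, would have the values $j$, $j+n$ and
$j+2n$. Then $j\equiv0$ and $j+2n\equiv1$, which forces $j+n\equiv2\pmod3$, a
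contradiction.

So the pairs of these cells that share a symbol form a matching, and so do the
pairs that share a column. A union of two matchings is bipartite, since its
cycles alternate between them. Thus two partial transversals cover
$p_0,\dots,p_{n-1}$, and $\chi(G)\le n+2$. \qed

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\ \hline
0&\boxed{0}&0&1&4&2&5\\
1&5&3&0&\boxed{1}&1&2\\
2&\boxed{2}&2&3&0&4&1\\
3&1&5&2&3&\boxed{3}&4\\
4&4&\boxed{4}&5&2&0&3\\
5&3&1&4&5&\boxed{5}&0
\end{array}
\]
\caption{The case $n=6$. The cells of $N_c$ are marked $c$, and $p_c$ is
boxed.}\label{fig}
\end{figure}

\section{The rest of Theorem~\ref{main}}\label{rest}

This part is classical. The exchange argument below is a version of those of
Paige \cite{Paige} and M.~Hall \cite{Hall52}.

Let $G$ be any abelian group of order $n$, and let $\sigma$ be the sum of its
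elements. Cancelling $x$ against $-x$ shows that $\sigma$ is the sum of the
subgroup $\{x:2x=0\}\cong\Z_2^s$. So $\sigma\ne0$ exactly when $s=1$, that is,
when the Sylow $2$-subgroup is nontrivial and cyclic.

\paragraph{If $\sigma\ne0$, then $\chi(G)=n+2$.}
Summing ``row $+$ column $=$ symbol'' over a transversal would give
$\sigma+\sigma=\sigma$. So every partial transversal has at most $n-1$ cells.
As $(n+1)(n-1)<n^2$, we get $\chi(G)\ge n+2$, and Section~\ref{upper} gives
equality.

\paragraph{If $\sigma=0$, then $\chi(G)=n$.}
Clearly $\chi(G)\ge n$. Let $T=\{(x,\theta(x)):x\in X\}$ be a largest partial
transversal, where $X\subseteq G$. It suffices to show that $|T|=n$, since the
$n$ transversals $T+(0,d)$, $d\in G$, then cover the table.

If $|T|=n-1$, let $x,y,z$ be the unused row, column and symbol. Summing over $T$
gives $-x-y=-z$, so the cell $(x,y)$ can be added to $T$, a contradiction.

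If $|T|\le n-2$, take unused columns $y_0\ne y_1$ and an unused symbol $z$, and
put $u=z-y_0-y_1$. For $k=1,2,\dots$ set $x_k=u+y_k$, and continue with
$y_{k+1}=\theta(x_k)$ as long as $x_k\in X$. The partial map
$y\mapsto\theta(u+y)$ is injective and its image omits $y_0$ and $y_1$. So the
$y_k$ are distinct, and we reach some $x_\ell\notin X$. Replace the cells
\[
 (x_k,y_{k+1})\quad(1\le k<\ell)\qquad\text{by}\qquad
 (x_k,y_{k-1})\quad(1\le k\le\ell).
\]
The new cells lie in distinct rows and columns, all unused or just vacated.
Their symbols $u+y_{k-1}+y_k$ are $z$ and the symbols of the removed cells. So
we have enlarged $T$, again a contradiction. This completes the proof of
Theorem~\ref{main}. \qed

\section{Supplement: nonabelian groups}\label{extra}

In this section only, we quote three facts about finite groups.
\begin{enumerate}
\item[(F1)] If $G$ has a cyclic Sylow $2$-subgroup $\langle b\rangle$, then
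$G=H\rtimes\langle b\rangle$ with $|H|$ odd (Burnside; see
\cite[Theorem 14.3.1]{HallBook}).
\item[(F2)] Groups of odd order are solvable \cite{FT}.
\item[(F3)] If the Sylow $2$-subgroups of $G$ are nontrivial and cyclic, its
table has no transversal \cite{HP}. Otherwise it has one
\cite{Wilcox,Evans,Bray}. As in Section~\ref{rest}, these cases give
$\chi(G)\ge|G|+2$ and $\chi(G)=|G|$ respectively.
\end{enumerate}

\begin{theorem}\label{central}
If a group $G$ of order $n$ has a cyclic Sylow $2$-subgroup and a centre of even
order, then $\chi(G)=n+2$.
\end{theorem}

With (F3), this extends Theorem~\ref{main} to all groups whose centre has even
order. In particular, the formula holds for all dicyclic groups and all finite
nilpotent groups.

\begin{proof}
The lower bound is in (F3). Steps 1--3 use only two properties of the indexing
of rows and columns by $\Z_n$, where $n=2q$:
\begin{enumerate}
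\item[(a)] the symbol in $(i,j)$ determines the parity of $i+j$;
\item[(b)] for all $i,j$, a symbol occurs in the cells $(i+a,j+\lambda a)$,
$0\le a<q$, at most once if $\lambda=1$ and at most twice if $\lambda=3$.
\end{enumerate}
We construct such an indexing. Write $G=H\rtimes\langle b\rangle$ as in (F1),
with $b$ of order $t$. A central involution lies in every Sylow $2$-subgroup, so
$b^{t/2}$ is central. By (F2) there is a series
$H=H_0\rhd H_1\rhd\dots\rhd H_r=1$ in which $H_{k-1}/H_k$ is cyclic of odd order
$m_k$, generated by the image of some $h_k\in H_{k-1}$. Define $M_k$ as before,
and let $i_k\in\{0,\dots,m_k-1\}$ be the residue of $\lfloor i/M_{k-1}\rfloor$
modulo $m_k$. Take
\[
 \text{row }i=b^ih_1^{i_1}\cdots h_r^{i_r},\qquad
 \text{column }j=h_r^{j_r}\cdots h_1^{j_1}b^j .
\]
Both are bijections $\Z_n\to G$, by the Chinese remainder theorem. Reducing the
symbol in $(i,j)$ modulo $H$ gives $i+j$ modulo $t$, which proves (a).

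Suppose that $(i,j)$ and $(i+a,j+\lambda a)$ have the same symbol. Then
$t\mid(\lambda+1)a$. This leaves one possibility for $a$ modulo $t/2$ if
$\lambda=1$, and at most two if $\lambda=3$. So for (b) it suffices to show that
if also $t/2\mid a$, then $q\mid a$. In that case $b^a$ is central and
$b^{(\lambda+1)a}=1$, so the powers of $b$ cancel from the equation between the
two symbols. If $M_{k-1}\mid a$, the powers of $h_1,\dots,h_{k-1}$ also cancel
at both ends. Reducing what remains modulo $H_k$ gives
$m_k\mid(\lambda+1)a/M_{k-1}$, so $M_k\mid a$. By induction $M_r\mid a$, and
hence $q\mid a$.
\end{proof}

Our proof of the last result uses, like that of \cite{GHM}, Brooks' theorem and
a partition into sets that meet every row, column and symbol twice (compare
\cite{Wanless}). Unlike that proof, it needs neither Theorem~\ref{main} nor the
submultiplicativity of $\chi$.

\begin{theorem}[\cite{GHM}]
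Every group $G$ of order $n\ge3$ satisfies $\chi(G)\le3n/2$.
\end{theorem}

\begin{proof}
By (F3) and (F1) we may assume that $G=H\rtimes\langle b\rangle$, where $|H|$ is
odd and $b$ has even order $t$. The table is partitioned by the $n$ sets
\[
 D(k,d)=\{(b^ix,\ xdb^{i+k}):i\in\Z_t,\ x\in H\}\qquad(k\in\Z_t,\ d\in H),
\]
each of which meets every row and column once. The symbol $b^ix^2db^{i+k}$
determines $2i+k$ modulo $t$, and hence the parity of $k$. Since squaring
permutes $H$, a symbol occurs at most twice in $D(k,d)$.

Fix $w\in H$, with $w\ne1$ if $H\ne1$. The $n/2$ sets $D(k,d)\cup D(k+1,wd)$
with $k$ even partition the table, and the conflict graph on each has maximum
degree at most $3$. Moving along a row and then a column in this graph takes the
cell of $D(k,d)$ with parameters $(i,x)$ to the one with parameters $(i+1,xw)$.
As $n\ge3$, either $t\ge4$ or $w$ has order at least $3$. So every component
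meets at least three rows, has at least six vertices, and is not $K_4$. By
Brooks' theorem \cite{Brooks}, a connected graph of maximum degree at most $3$
other than $K_4$ is $3$-colourable. Hence three colours suffice for each of the
$n/2$ sets.
\end{proof}

\end{document}
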